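# Braess's Ratio for Flows Over Time Is Stretched Exponential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the severity of Braess's paradox in Koch and Skutella's model of flows over time, with one source, one sink and a constant supply. Macko, Larson and Steskal proved that the worst Braess's ratio on networks with $n$ nodes is at least $n-1$, and asked for an upper bound. We show that, for large $n$, it lies between $\exp(n^c)$ and $\exp(n^C)$, where $c,C>0$ are absolute constants. The lower bound holds for simple networks with $O(n)$ links. The upper bound holds for arbitrary capacities and transit times and any number of parallel links. We do not determine the exact exponent.

## 1 Introduction

Deleting links from a congested network can shorten every journey in equilibrium [1]. Braess's ratio is the largest factor by which a deletion reduces the maximum travel time. For static flows with one commodity, its worst value on $n$ nodes is $\lfloor n/2\rfloor$ [12]. With two commodities it can be exponential [8].

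Koch and Skutella [7] studied equilibria for flows over time in Vickrey's queueing model [14]. Macko, Larson and Steskal [10] constructed networks on $n$ nodes whose Braess's ratio in this model approaches $n-1$. They conjectured which topologies admit the paradox, and asked how large the ratio can be.

Their conjecture was recently proved by Chen, Deng and Wang [2]. Less is known about the ratio. It is unbounded if the model is extended by spillback [6]. In the original model, Cominetti, Correa and Olver [4] bounded the waiting times by a quantity that depends on the numerical values of the capacities. To our knowledge, $n-1$ has remained the best published lower bound for one source and a constant supply, and no upper bound in terms of $n$ alone was known.

In this paper, we will prove that the class $\mathcal I_n$ of instances with $n$ nodes satisfies
$$\exp(n^c)\le BR(\mathcal I_n)\le\exp(n^C)$$
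for all large $n$. Thus the ratio is finite for every $n$, but no polynomial bounds it.

Several tools come from earlier work. The potential used in both bounds is that of [4]. The uniqueness argument in Lemma 1 adapts one of Olver, Sering and Vargas Koch [11]. That a surge of outflow can be stored in a later bottleneck was observed in [4]; see also [5]. Lemma 9 is in the spirit of the arc-fixing arguments for minimum cost flows [13].

Section 2 recalls the model. Section 3 describes equilibria when some links are very thin. Sections 4 and 5 prove the lower and the upper bound.

## 2 The Model

An instance is a directed graph $G$, possibly with parallel links, with a source $s$, a sink $t$, capacities $c_e>0$ and transit times $\tau_e\ge0$. The supply is constant, and we scale it to $1$. Each link serves a first-in-first-out queue at rate $c_e$. As usual, every node lies on an $s$-$t$-path, no directed cycle has transit time zero, and the supply is at most the minimum cut capacity.

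The label $\ell_v(\theta)$ is the earliest time at which a particle leaving $s$ at time $\theta$ can reach $v$. In a Nash flow, all particles use quickest paths. The social cost is $SC(G)=\sup_\theta(\ell_t(\theta)-\theta)$. Braess's ratio is the maximum of $SC(G)/SC(G')$ over subnetworks $G'$, with $0/0=1$. Its supremum over $\mathcal I_n$ is $BR(\mathcal I_n)$.

A link $e=vw$ is *active* if $\ell_w-\ell_v\ge\tau_e$, and *resetting* if the inequality is strict. We use the following facts [3, 7, 11].

* Nash flows exist, and all have the same labels. The labels are absolutely continuous, and affine on a right neighbourhood of every $\theta$.
* The resetting links are those with a queue. Each lies on an $s$-$t$-path of active links.
* Let $\ell'$ denote the right derivatives. There is a static unit $s$-$t$-flow $x'$ on the active links such that $\ell'_s=1$ and $\ell'_w=\min\rho_e$ over the active links $e=vw$. The minimum is attained whenever $x'_e>0$. Here $\rho_e=x'_e/c_e$ if $e$ is resetting, and $\rho_e=\max\{\ell'_v,x'_e/c_e\}$ otherwise.

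All slopes $\ell'_v$ are positive. Indeed, the set of nodes of slope zero receives no flow, so no active link leaves it. As it misses $t$, no resetting link ends in it. Its first node in a topological order of the active links would then have positive slope.

Put $\xi_e=x'_e/\ell'_w\in[0,c_e]$. Then
$$\begin{aligned}
\xi_e&=c_e&&\text{if $e$ is resetting, or active with }\ell'_w>\ell'_v,\\
\xi_e&=0&&\text{if $e$ is inactive, or non-resetting with }\ell'_w<\ell'_v.
\end{aligned}\tag{1}$$
It is convenient to close $x'$ into a circulation by a virtual *return link* $ts$ with $x'=\xi=c=1$.

## 3 Networks with Thin Links

A *frame* is an acyclic graph carrying a unit $s$-$t$-flow with weights $\nu_e>0$. A *state* assigns heights $h_v$ to the nodes, with $h_t=0$ and $h_v\ge h_w$ for every frame link $vw$. We call $t$ the *ground*. The *volume* at $v\ne t$ is
$$(Ah)_v=\sum_{e=vw}\nu_e(h_v-h_w).$$
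The volumes sum to $h_s$. The matrix $A$ is not symmetric, but for some $\lambda>0$,
$$\langle Ah,h\rangle=\tfrac12\sum_{e=vw}\nu_e(h_v-h_w)^2+\tfrac12h_s^2\ge\lambda|h|^2.$$

A *tank system* is a frame on which volume moves in three ways.

* A *valve* from $u$ to $v$ has a threshold $\tau\ge0$ and a rate $c$. It carries flow $c$ if $h_u-h_v>\tau$, none if $h_u-h_v<\tau$, and any intermediate flow at equality.
* A *pump* on a frame link $vw$ has a range $\rho>0$ and a rate $c$. It carries flow $c$ from $w$ up to $v$ if $h_v-h_w<\rho$, none if $h_v-h_w>\rho$, and any intermediate flow at equality.
* A frame link $vw$ with $h_v=h_w$ may carry any flow from $w$ to $v$.

Equivalently, a *trajectory* is an absolutely continuous solution of $-A\dot h\in\partial\Psi(h)$, where
$$\Psi(h)=\sum_{\rm valves}c\,(h_u-h_v-\tau)^++\sum_{\rm pumps}c\,(\rho-h_v+h_w)^+$$
on the states, and $\Psi=\infty$ elsewhere.

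**Lemma 1.** *Let $\Psi$ be any polyhedral convex function.*

1. *Exactly one trajectory $h$ starts at each point of its domain.*
2. *If $\Psi$ is bounded below, then $h$ stops at a minimizer in finite time.*
3. *Let convex $\Psi_j$ converge to $\Psi$ locally uniformly on their common domain. Let $h^j$ be uniformly Lipschitz, with $h^j(0)\to h(0)$ and $\operatorname{dist}(-A\dot h^j,\partial\Psi_j(h^j))\to0$ uniformly. Then $h^j\to h$ locally uniformly. In particular, trajectories depend continuously on the starting point and the rates.*
4. *Suppose $h$ stops at a point $h^*$ of $K=\arg\min\Psi$. Let $\Psi_2$ be finite, convex and polyhedral, and let $g$ be the trajectory from $h^*$ of $\Psi_2$ restricted to $K$. For each $\theta$, the trajectory of $\Psi+\eta\Psi_2$ from $h(0)$ visits points tending to $g(\theta)$ as $\eta\to0$.*

*Proof.* Almost everywhere, $\frac d{d\theta}\Psi(h)=\langle p,\dot h\rangle$ for every $p\in\partial\Psi(h)$. Taking $p=-A\dot h$ gives $\frac d{d\theta}\Psi\le-\lambda|\dot h|^2$. So $\lambda|\dot h|$ is at most the Lipschitz constant of $\Psi$ on its domain.

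(1) Near $h^0$ we have $\Psi(h^0+g)=\Psi(h^0)+\Psi_0(g)$ with $\Psi_0$ sublinear. By the Lions–Stampacchia theorem [9], some $\omega$ satisfies $p^*:=-A\omega\in\partial\Psi_0(\omega)$. Thus $h^0+\theta\omega$ is a trajectory for a short time.

Let $h^0+g$ be any trajectory from $h^0$, and put $p=-A\dot g$. The quantity $\Psi_0(g)-\langle p^*,g\rangle$ is nonnegative and starts at zero. Its derivative is
$$\langle p-p^*,\dot g-\omega\rangle+\langle p,\omega\rangle-\Psi_0(\omega)\le-\lambda|\dot g-\omega|^2.$$
Hence $\dot g=\omega$. As speeds are bounded, existence and uniqueness extend to all times.

(2) There are finitely many subdifferentials, so outside $\arg\min\Psi$ all subgradients are bounded away from zero. There $\Psi$ decreases at a rate bounded away from zero.

(3) For every $u$ in the domain and every time interval,
$$\int\big(\Psi_j(u)-\Psi_j(h^j)+\langle A\dot h^j,u-h^j\rangle\big)\ge-o(1).$$
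Along a subsequence, $h^j$ converges uniformly and $\dot h^j$ weakly. The limiting inequalities say that the limit is a trajectory, which is unique.

(4) By (3), the new trajectory is within $o(1)$ of $h^*$ when $h$ stops. For small $\eta$, the argument of (2) shows that $\Psi$ decreases along it at a fixed positive rate outside $K$. So it enters $K$ within $o(1)$ of $h^*$ and never leaves. From then on it is a slowed trajectory of $\Psi_2$ restricted to $K$, and (3) applies. ∎

A tank system defines a network $G_\varepsilon$ as follows.

* A frame link gets transit time $0$ and capacity $\nu_e$.
* A pump moves $\varepsilon c$ of that capacity to a parallel link of transit time $\rho$.
* A valve becomes a link of capacity $\varepsilon c$ and transit time $\tau+\varepsilon$.

**Lemma 2.** *If $h$ is the trajectory from $0$, then $\liminf_{\varepsilon\to0}SC(G_\varepsilon)\ge\sup h_s$.*

*Proof.* Suppose all frame links are active at $\theta$. Let $z<z'$ be consecutive values of the slopes, and let $S=\{v:\ell'_v\le z\}$. The frame and the return link carry the same weight $\mu>0$ into and out of $S$. By (1), the flow $x'$ leaving $S$ is at least $(\mu-O(\varepsilon))z'$, while the flow entering is at most $(\mu+O(\varepsilon))z$. Hence all slopes are $1+O(\varepsilon)$.

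So $x'_e\le\nu_e+O(\varepsilon)$ on the frame. As the frame is acyclic and the other links carry $O(\varepsilon)$, in fact $x'_e=\nu_e+O(\varepsilon)>0$. By (1), the frame links stay active just after $\theta$. They are active at $0$, and activity is a closed condition, so they are always active.

Put $h^\varepsilon_v(\theta)=\ell_t(\theta/\varepsilon)-\ell_v(\theta/\varepsilon)$. These functions are uniformly Lipschitz and start at $0$. Conservation of $x'$ at $v\neq t$ gives
$$\sum_{e=uv}\xi_e-\sum_{e=vw}\xi_e=\sum_{e=vw}\xi_e\frac{\ell'_w-\ell'_v}{\ell'_v}=\varepsilon(A\dot h^\varepsilon)_v+O(\varepsilon^2).$$
On the left, subtract the circulation formed by the capacities of the frame, pump and return links. What remains is $\varepsilon$ times the net inflow to $v$ when each valve carries $\xi_e/\varepsilon$ forward, and each frame or pump link carries $(c_e-\xi_e)/\varepsilon$ backward. By (1), these flows obey the three rules, with thresholds $\tau+\varepsilon$. Lemma 1(3) gives $h^\varepsilon\to h$. ∎

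## 4 Lower Bound on Braess's Ratio

A *block of range $\rho$* is a tank system with three properties:

* Its frame consists of internally disjoint paths, called *columns*, from a top node $J$ to the ground.
* All its pumps have range $\rho$ and sit on links into the ground.
* It has a valve of threshold $0$ from $J$ to the ground.

We put blocks in series by identifying the ground of one with the top of the next.

**Lemma 3.** *Consider blocks of ranges $\rho_1,\dots,\rho_N$ in series.*

1. *Deleting the valves from $G_\varepsilon$ leaves a series-parallel network of social cost at most $4\sum\rho_j$.*
2. *When a trajectory stops, the top of block $j$ is at most $\rho_j$ above its ground.*

*Proof.* (1) The inflow of a node never exceeds its outgoing capacity, so a node with one outgoing link has no queue. Suppose that a particle leaving a queue at $v$ needs time at most $D$ to reach the ground of its block. If some link out of $v$ has no queue, then no waiting time at $v$ exceeds $D$, since resetting links lie on quickest paths. If all have queues, their total volume does not grow.

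So the capacity-weighted mean of the waiting times at $v$ is always at most $D$, and the time from $v$ is at most $2D$. Apply this with $D=\rho_j$ to the bottom nodes of the columns, and with $D=2\rho_j$ to the top.

(2) The potential is a sum of independent block potentials. Truncating the heights in block $j$ at $\rho_j$ above its ground increases no term. If the top was higher, it strictly decreases the term of the valve from the top to the ground. ∎

Our aim is a block that raises its top from a height $H$ exponentially larger than its range. New volume enters only near the ground, and valves only let it run downhill. We will carry it upward by *engines*, in which a node fills when it is low and empties when it is high. A *motor* will drive the engines at $k$ different frequencies.

All columns of the engines and the motor will have the same weight $w$, and we measure their flows in units of $w$. A node $v$ standing directly on $u$ then needs the net inflow $\dot h_v-\dot h_u$. A *reservoir* is a one-node column whose height we will keep fixed.

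**Lemma 4 (Engine).** *Let $r$ be odd and $q=400^{r+1}$. There are $a\in[1.5^r/2,\,2^r]$ and a $2q$-periodic motion of a column of $2r+3$ nodes as follows.*

1. *The bottom node, the driver, rises at speed $1$ for one time unit, falls back at speed $1$, and then rests.*
2. *Each of the next $2r+1$ nodes gets its net inflow through valves from and to a reservoir at its rest height.*
3. *The top node, the lifter, takes volume $a/2$ per period from a reservoir at its rest height, and gives it to a reservoir $a/2$ higher.*

*All these valves have threshold $0$, and their flows have total variation $O(r)$ per period. Speeds are at most $1$, and displacements from rest are at most $a$.*

*Proof.* Each node in (2) has an in-rate, which acts below its rest height, and an out-rate, which acts above it. A positive *$(a,\beta)$-pulse* rises from $0$ to $a$ at speeds in $[100\beta,1]$, returns to $0$ at speeds in $[\beta,2\beta]$, and is otherwise $0$. A negative pulse is its mirror image.

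Give the second node out-rate $1$ and in-rate $1/200$. It rests while the driver rises, falls with it, and then refills. This is a negative $(199/200,\,1/200)$-pulse.

Suppose a node's displacement $x$ is a positive $(a,\beta)$-pulse, and put $\beta'=\beta/200$. Place on it a node $y$ with out-rate $10\beta$, and on that a node $z$ with out-rate $1$. Both have in-rate $\beta'$.

* While $x$ rises, $y$ rises to a height in $[0.9a,a]$, and $z$ stays at $0$.
* Then $\dot y=\dot x-10\beta$ until $y=0$. Meanwhile $x$ loses at most $a/6$, and $\dot z=\dot y+\beta'$.
* For the rest of the fall of $x$, we have $\dot y=\dot x+\beta'$ and $\dot z=\dot x+2\beta'$.
* Afterwards $y$ returns to $0$ at speed $\beta'$, and $z$ returns at speed $2\beta'$ or $\beta'$. Both stay there.

Thus $z$ falls at speeds in $[198\beta',12\beta]$, to a depth $a'$ with
$$1.5a\le0.99\,(0.9a+5a/6)\le a'\le2a.$$
So $z$ is a negative $(a',\beta')$-pulse, and both nodes are at rest within time $a'/\beta'$ after $x$. Negative pulses are treated symmetrically.

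After $r$ such pairs we have a positive pulse, whose height we call $a$. All nodes are at rest by time $2+\sum_{j\le r}2^j200^{j+1}\le q$, so the motion can be repeated.

Give the lifter two valves of rate $1$. It rides up by $a/2$ and is held there while it empties. It then rides down by $a/2$ and is held while it fills. Finally, all flows are bounded and piecewise constant, and each node adds at most two breakpoints. ∎

From now on, $k$ is large and $r$ is the least odd integer with $1.5^r\ge k^2$. Then $k^3\le q\le k^{O(1)}$. Put $b=8r+12$.

To *dilate* a motion by $\delta$ is to multiply its times and heights by $\delta$, which leaves speeds and flows unchanged. A driver has a valve of rate $1$ to the ground, with threshold equal to its rest height. It therefore needs inflow $2$ while it rises, and none otherwise. A *tie* from $u$ to $v$ may carry flow only while $h_u-h_v$ is at its maximum over all times.

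**Lemma 5 (Motor).** *There is a motion of columns with $k^{O(1)}$ nodes, at speeds at most $2k+1$, with the following property. For each $i\le k$ and each of the $2q$ time shifts by multiples of $2^i$, it feeds $b$ drivers dilated by $2^i$ through ties. During $[0,2^k]$, all the net inflows it needs are provided by ties between its nodes and by constant inflows and outflows. All flows are at most $k^{O(1)}$.*

*Proof.* For $1\le i\le k$ we build *ring* $i$. Put $M_i=2i+1$ and $L_i=iq^3$. The ring has classes $\sigma\in\mathbb Z_{2q}$, and the nodes of a class move in parallel. For each even $\sigma$ there is a column with classes $\sigma,\sigma+1,\dots,\sigma+2L_i$ from the bottom up.

Nodes of one class can exchange any flow through ties, so only their total need matters. If $V_\sigma$ is the velocity of class $\sigma$, this need is
$$F_\sigma=L_i(V_\sigma-V_{\sigma-1})+[\sigma\text{ even}]\,V_\sigma.$$

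Ring $i$ divides time into slots $[p2^i,(p+1)2^i)$. In slot $p$, class $\sigma$ has *phase* $j\equiv\sigma+p \pmod{2q}$. We set $V_{\sigma+q}=-V_\sigma$, and define the positive velocities as follows.

| phase $j$ | stage | $V_\sigma$ |
|---|---|---|
| $-i,\dots,0$ | accelerating | $2(j+i)+1$ |
| $1$ | holding | $M_i$ |
| $2,\dots,q-2i-1$ | coasting | defined by $F_\sigma=0$ |
| $q-2i,\dots,q-i-1$ | braking | $2(q-i-j)-1$ |

The number of coasting phases is even. So in every slot the last coasting velocity is
$$V^*=M_i\left(\frac{L_i}{L_i+1}\right)^{q/2-i-1}.$$
We have $L_i(M_i-V^*)\le M_iq$, and coasting velocities exceed $M_i-1$.

The $b$ drivers of a class follow it, with a constant offset, during its slots of velocity $+1$ and $-1$. They rest at other times. These two slots surround the highest point of the class, so a tie can feed them. They take flow $2b$ from the braking class of velocity $1$.

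*Balancing the needs.* Fix an odd $u\le M_i$, and let $D_{i,u}$ be the total need of the classes of velocity $u$, drivers included. If $u<M_i$, there is one accelerating and one braking class of velocity $u$. They have opposite parities, and so do the classes in phases $0$ and $1$. Hence $D_{i,u}$ does not depend on time:
$$D_{i,M_i}=2L_i+M_i,$$
$$D_{i,u}=u+[u=M_i-2]\,L_i(M_i-V^*)+[u=1]\,2b\le q^2\qquad(u<M_i).$$
Each braking class has a surplus of at least $2L_i-q^2$.

Let $f_{i,u}$ be the sum of $D_{j,u}$ over $j\le i$ with $M_j\ge u$, and let $f_{0,u}=0$. Then $f_{i,u}\le2L_i+kq^2\le2L_{i+1}-q^2$. So the braking class of velocity $u$ in ring $i$ can send $f_{i-1,u}$ to the needy classes of velocity $u$ in ring $i-1$. It sends the rest of its surplus to the accelerating class of velocity $u$ in its own ring.

This meets all needs, provided ring $k$ receives $f_{k,u}$ from outside. These outside flows are constant, since $[0,2^k]$ is one slot of ring $k$. Negative velocities are balanced symmetrically, with flows reversed and without drivers.

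*Checking the ties.* Suppose that at time $\theta_0$ a braking class $x$, in ring $i$ or $i+1$, sends flow to a class $z$ in ring $i$. Both have velocity $u$. We must show that $x-z$ is maximal at $\theta_0$. Put $\delta=2^i$.

During the time $q\delta/2$ before $\theta_0$, we have $\dot x\ge u\ge\dot z$. During the time $q\delta/2$ after it, we have $\dot x\le u\le\dot z$, provided $u<M_i$.

If $u=M_i$, then $z$ is in phase $0$, or it is an even class in phase $1$ and hence in an odd slot. In both cases it keeps velocity $M_i$ until the current slot of $x$ ends. After that, $\dot x\le M_i-2\le\dot z$. So $\theta_0$ is a maximum within distance $q\delta/2$.

At $\theta_0$, the class $x$ is within $O(k^2)\delta$ of its maximum, and $z$ is within $O(k^2)\delta$ of its minimum. The period of $x$ is also a period of $z$. At times farther than $q\delta/2$ from $\theta_0$ modulo this period, $x$ is at least $(q/2-O(k))\delta$ below its maximum. Since $q\ge k^3$, the difference $x-z$ is smaller there. ∎

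**Lemma 6.** *There are $H>0$, $\gamma\ge k^{-O(1)}$ and a block with $k^{O(1)}$ nodes and valves, of range at most $2^{-k}H$, with the following property. Started with $h_J=H$ and all other heights $0$, it reaches $h_J\ge(1+\gamma)H$.*

*Proof.* We first describe a *run* during $[0,2^k]$, and then prepare its initial state. Besides the *working nodes* of the engines, reservoirs and motor, the block has a one-node column called the *sump*. Constant inflows come from $J$ and constant outflows go to the sump, through valves of threshold $0$. This is possible because $J$ will be above all working nodes, and the sump below those that feed it.

*The engines.* For $1\le i\le k$ and $0\le j<b$, take $2q$ copies of the column of Lemma 4. Dilate them by $2^i$, one for each time shift, and let them share their reservoirs. Put the lifters' rest height at $(b+j)2^ia/2$, and space the other rest heights below it by $2^{i+1}a$. Since $b=8r+12$, the columns stay ordered and above the ground.

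The lifts of these $kb$ engines form a chain of reservoirs from height $\rho:=ba$ to height $2^k\rho$. A pump of range $\rho$ delivers the flow $a/2$ to the lowest one. The highest sends $a/2$ to the sump.

If $g$ has period $2q$, then $\sum_{\sigma}g(\theta+\sigma)$ differs from $\int_0^{2q}g$ by at most the variation of $g$ over a period. So at every moment, the net inflow to each reservoir from the above sources is $O(r)$ in absolute value. We fix its height by a constant inflow $O(r)$ and a valve to the ground whose threshold is that height. We also add the required valve from $J$ to the ground, with rate $1$.

There are $O(kr^2)$ reservoirs, and each engine has two active drivers at any time. The total flow to the ground is therefore $O(kr^3)$. As $h_J$ is the total volume and $a\ge k^2/2$,
$$\dot h_J=w\big(a/2-O(kr^3)\big)\in[w,wa].\tag{2}$$

*The motor.* Place its nodes above $2^{k+1}\rho$, spaced so that its columns stay ordered. Let $P=k^{O(1)}$ bound the flows in its ties, and consider a tie from $u$ to $v$ with $\tau=\max(h_u-h_v)$.

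If $\tau\ge0$, the tie is a valve of threshold $\tau$ and rate $P$. Otherwise we use a valve from $v$ to $u$ of threshold $-\tau$ and rate $P$, together with a constant inflow $P$ to $v$ and a constant outflow $P$ from $u$. These cancel, except at the threshold, where they give any net flow in $[0,P]$ from $u$ to $v$.

*The weights.* Choose $D=2^kk^{O(1)}$ larger than all working heights and than $(4k+4)2^k$, and put $H=4D$. Add a column of weight $\mu=1/(8k+8)$ with two nodes, $p'$ standing on $p$. From here on, flows are in absolute units.

Choose $w=k^{-O(1)}$ so that $wa\le1$, the working columns have total weight at most $\mu/2$, and they send flow at most $1/4$ to the sump. Add a valve of threshold $0$ and rate $1/4$ from $p'$ to the sump. The sump gets the remaining weight, which is at least $1/2$. Starting at $0$, it stays at height at most $2^k$ during the run.

*The preparation.* Let $h^*_v$ be the height of a working node $v$ at the start of the run. We add the following *preparation valves*:

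* from $J$ to $p'$, with rate $\mu$ and threshold $2D$;
* from $J$ to $p$, with rate $\mu$ and a threshold fixed below;
* from $p'$ to each working node $v$, with rate $1$ and threshold $3D-h^*_v$.

Let only these act, starting from the state in the lemma. First $p$ rises to $D$, while $p'$ rises to $2D$. Then $p$ lifts $p'$ further, and the working nodes follow with heights $(h^*_v+h_{p'}-3D)^+$. Their volumes never decrease, and their total volume is at most $\mu D/2$.

So when $p'$ reaches $3D$, the node $p$ is at some height in $[2D,2.5D]$. Choose its threshold so that it stops there. All working nodes are now in position, $h_J=H$, and no preparation valve is above its threshold.

During the run, let $p$ rise with $J$, fed by its valve at the threshold. Then $\dot h_{p'}=\dot h_J-(2k+2)\le-(2k+1)$, so $p'$ descends at least as fast as any working node. By the choice of $D$, it stays above $p$ and above $2D$. Hence no preparation valve exceeds its threshold.

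The run is therefore the trajectory $g$ of Lemma 1(4), where $\Psi$ belongs to the preparation valves and $\Psi_2$ to the other valves and the pump. By (2), it raises $J$ by at least $w2^k$. Multiplying the rates in $\Psi_2$ by a small $\eta$ gives the claim with $\gamma=w2^{k-1}/H$. Finally, $2^k\rho\le D\le H$. ∎

**Theorem 7 (Lower bound on Braess's ratio).** *There is $c>0$ such that, for every large $n$, some simple network with $n$ nodes and $O(n)$ links has Braess's ratio at least $\exp(n^c)$. The deleted links can have arbitrarily small total capacity, and the remaining network is series-parallel.*

*Proof.* Start a series of blocks at the state $0$, and let $W(\theta)$ be the height of its top. By Lemma 1(2), it stops at some time $\theta_1$. Call $\Sigma=\max W-W(\theta_1)$ its *overshoot*.

The first block has range $1$ and two columns of weight $1/2$. One is a single link with a pump of rate $7$. The other has one node, with a pump of rate $2$ beneath it. The valve from the top to the ground has rate $1$. The top reaches height $1$ at time $1/8$, and height $9/8$ at time $1/4$. By Lemma 3(2), $\Sigma\ge1/8$.

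Given a series with overshoot $\Sigma$, append the block of Lemma 6, dilated so that $H=\Sigma$. Multiply all its rates by a small $\eta$. Relative to the top $J$ of the new block, the old series moves exactly as before, and it sends the net flow $-\dot W$ to $J$.

For $\eta=0$, the trajectory has $h_J(\theta)=\max_{[0,\theta]}W-W(\theta)$, with the other new heights equal to $0$. Indeed, whenever $J$ lacks volume, it draws it from the ground along the frame. So by Lemma 1(3), the state of the new block at time $\theta_1$ tends to that of Lemma 6 as $\eta\to0$.

After $\theta_1$ the new block moves on its own, and $\eta$ affects only its speed. For small $\eta$, its top therefore reaches $(1+3\gamma/4)\Sigma$. By Lemma 3(2), it stops at height at most $2^{-k}\Sigma\le\gamma\Sigma/4$. The new overshoot is at least $(1+\gamma/2)\Sigma$.

After $N=O(k/\gamma)$ steps, the overshoot $\Sigma$ is at least $2^k$. The ranges sum to at most $(N+1)2^{-k}\Sigma$. By Lemmas 2 and 3, for all small $\varepsilon$, deleting the valves from $G_\varepsilon$ improves the social cost by a factor of at least
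$$\frac{2^k}{8(N+1)}.$$
The network has $k^{O(1)}$ nodes and links. Subdividing links makes it simple and brings the number of nodes to $n$, without changing travel times. Taking $k$ to be a small power of $n$ finishes the proof. ∎

The loss can be made permanent by appending a last link of capacity $1$ and transit time $0$. Then $\ell'_t\ge1$, so travel times never decrease. In the smaller network this link has no queue.

## 5 Upper Bound on Braess's Ratio

Suppose some subnetwork has social cost at most $1$. Then the links with $\tau_e\le1$ have capacity at least $1$ in every $s$-$t$-cut. Assume, for a contradiction, that the travel time in $G$ reaches $H=\exp(n^C)$ for a large constant $C$, and let $\theta^*$ be the first such particle. We write $X\lesssim Y$ for $X\le n^{O(1)}Y$, with an exponent independent of $C$.

Delete the links with $\tau_e>H$, and the nodes then lying on no $s$-$t$-path. This does not affect the particles up to $\theta^*$. Every link $vw$ satisfies $\ell_w\le\max\{\ell_t,\ell_v+\tau_e\}$. So $\lambda_v:=\ell_v-\theta$ lies in $[0,nH]$ on $[0,\theta^*]$.

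For a vector $u$ and $e=vw$, call $\nabla_eu=u_w-u_v$ the *stretch* of $e$. Following [4], put
$$z_e(u)=c_e(\nabla_eu-\tau_e)^+,\qquad\Phi(u)=\sum_ez_e(u)-(u_t-u_s).$$
If two consecutive values of $u$ differ by more than $1$, shrinking this gap to $1$ does not increase $\Phi$. So $\Phi$ has a minimizer $u^*$ whose entries differ by at most $n$.

Optimality gives a unit flow $y\le c$ that saturates the links with $\nabla_eu^*>\tau_e$ and avoids those with $\nabla_eu^*<\tau_e$. It is acyclic and uses only links with $\tau_e\le n$. The functions $\varphi_e(u)=z_e(u)-y_e(\nabla_eu-\tau_e)$ satisfy
$$\varphi_e(u)\ge y_e(\tau_e-\nabla_eu)^+,\qquad\sum_e\varphi_e(u)=\Phi(u)-\min\Phi.\tag{3}$$

Let $\Gamma(\theta)=\Phi(\ell(\theta))-\min\Phi$, so that $\Gamma(0)\le n$. Put $r_e=\ell'_v/\ell'_w$. By (1), the derivative of $z_e(\ell)$ is $x'_e(1-r_e)$. Summing over all links and the return link, and using $\sum x'_e\ln r_e=0$, we get
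$$\mathcal D:=-\Gamma'=\sum_ex'_e(r_e-1-\ln r_e)\ge\sum_{e=vw}\xi_e\frac{(\ell'_w-\ell'_v)^2}{2\max\{\ell'_v,\ell'_w\}}.\tag{4}$$

We group parallel links into at most $n^2$ *arcs*, adding their flows and their functions $\varphi_e$. An acyclic flow then decomposes into at most $n^2$ paths. Put $T=H^{1.1}$.

**Lemma 8.** *Suppose $\Gamma$ decreases by $E$ on a subinterval of $[0,\theta^*]$ of length at most $2T$. Put $\sigma=\sqrt{TE}$ and let $0<\nu\le1$.*

1. *Over the times when an arc has $\sum\xi_e\ge\nu$, the variation of its stretch is $\lesssim\sigma/\sqrt\nu$.*
2. *Suppose that, at the start, every arc of an $s$-$t$-path has links of total capacity at least $\nu$ with $\tau_e\le\nabla_e\ell+\alpha$, where $\alpha\geq0$. Then $\lambda_v$ changes by $\lesssim\alpha+\sigma/\sqrt\nu$ for every node $v$ of the path.*

*Proof.* Each label grows by at most $3T$, so (1) follows from (4) by the Cauchy–Schwarz inequality. For (2), once a stretch has grown by $\alpha$, those links are active, and they have $\xi_e=c_e$ whenever it grows further. So no stretch on the path, or on the return link, grows by more than $\alpha+n^{O(1)}\sigma/\sqrt\nu$. These stretches sum to zero, and $\lambda_s=0$. ∎

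Cut $[0,\theta^*]$, starting from the right, into *windows* of length $T$ and a shorter initial remainder. For a window $[\theta_0,\theta_1]$, write $\Gamma=\Gamma(\theta_0)$, define $E$ and $\sigma$ as above, and let $\delta$ denote change over the window. Note that $\sigma\lesssim H^{0.55}$. Also $\Gamma>0$, since otherwise (4) would keep the travel time constant.

We need two consequences of Lemma 8. First, suppose $y$ sends at least $\nu$ through $v$. Then some path through $v$ has $y$-flow at least $\nu/n^2$ on every arc. By (3), Lemma 8(2) applies with $\alpha\lesssim\Gamma/\nu$, and gives
$$|\delta\lambda_v|\lesssim\sigma/\sqrt\nu+\Gamma/\nu.\tag{5}$$

Second, decompose $x'(\theta)$ into paths. Call a path *fast* if one of its nodes has slope above $2$, and *slow* otherwise. A fast path has an arc with $r_e\le2^{-1/n}$, so by (4) the fast paths carry flow $\lesssim\mathcal D$. A slow path with flow $\nu$ has active capacity at least $\nu/2$ on every arc, so Lemma 8(2) applies to it with $\alpha=0$.

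**Lemma 9.** *Every window has $\sigma>0$. Summed over the windows, $\sum\sigma\lesssim H$ and $\sum\Gamma\lesssim H^{0.9}$.*

*Proof.* For $g>0$, let $P(g)$ be the set of vectors whose entries differ by at most $nH$ and which have $\varphi\le g$ on every arc. It contains $u^*$. It is described by inequalities $u_w-u_v\le\beta_{vw}(g)$, where $\beta_{vw}$ is nondecreasing with values in $[-n,nH]$. Put $B=\sum\beta_{vw}$.

Fix a window, and put $g=\Gamma/(2n^2)$ and $d=B(\Gamma)-B(g)\lesssim H$. Define
$$u_w=\min_v\big(\ell_v(\theta_0)+\operatorname{dist}(v,w)\big),$$
with distances taken with respect to $\beta(g)$. Then $u\in P(g)$, so $\Phi(u)-\min\Phi\le\Gamma/2$. Since $\ell(\theta_0)\in P(\Gamma)$, each entry of $u$ is within $d$ of that of $\ell(\theta_0)$.

At each time, $x'_e(\nabla_e\ell-\tau_e)=z_e(\ell)\ell'_w$ and $x'_e(\nabla_eu-\tau_e)\le z_e(u)\ell'_w$. Subtracting and summing over the links gives
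$$\Phi(\ell)-\Phi(u)\le\sum_{e=vw}(z_e(u)-z_e(\ell))\lambda'_w.$$
Integrating by parts over the window, we obtain
$$T(\Gamma/2-E)\le\sum_e\big(z_e(u)-z_e(\ell(\theta_0))\big)\delta\lambda_w-\int\sum_ex'_e(1-r_e)\big(\lambda_w(\theta_1)-\lambda_w(\theta)\big)\,d\theta.$$

In the first sum, substitute $z_e=\varphi_e+y_e(\nabla_e-\tau_e)$. By (3) and (5), that sum is $\lesssim\Gamma H+d\sigma$.

In the integral, consider a path with flow $\nu$. By (4), each of its arcs has $\nu|1-r_e|\lesssim\sqrt{\nu\mathcal D}+\mathcal D$. If the path is fast, then $\nu\lesssim\mathcal D$, and it contributes $\lesssim H\mathcal D$. If it is slow, the last factor is $\lesssim\min\{H,\sigma/\sqrt\nu\}$, and it contributes $\lesssim\sigma\sqrt{\mathcal D}+H\mathcal D$. So the integral is $\lesssim\sigma^2+HE\lesssim TE$.

Since $T=H^{1.1}$, the term $\Gamma H$ can be absorbed, and
$$\Gamma\lesssim d\sigma/T+E.\tag{6}$$
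In particular $\sigma>0$. Multiplying by $\sigma/\Gamma$ and using $\sigma\le\sqrt{T\Gamma}$ gives
$$\sigma\lesssim dE/\Gamma+\sqrt T\,E/\sqrt\Gamma.$$

The second terms sum to at most $2\sqrt{nT}$. The windows with $2^{i-1}<\Gamma\le2^i$ have $\sum E/\Gamma\le2$ and $d\le B(2^i)-B(2^i/4n^2)$. These differences telescope over $i$ to $\lesssim H$. Hence $\sum\sigma\lesssim H$, and (6) gives $\sum\Gamma\lesssim H^2/T+n$. ∎

Lemma 9 limits the total motion of the labels. We now show that a travel time of $H$ needs more motion than this, because volume must be carried across every scale between $H^{0.9}$ and $H$.

**Theorem 10 (Upper bound on Braess's ratio).** *There is $C$ such that $BR(\mathcal I_n)\le\exp(n^C)$ for all $n\ge2$.*

*Proof.* By scaling time, it suffices to refute the assumption made at the start of this section. Put $h_v=\ell_t-\ell_v\le H$ and $Z_v=\sum_{e=vw}y_e\nabla_e\ell$. Let $y(v)$ be the $y$-flow through $v$. Then
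$$\sum_vZ_v=h_s,\qquad-\Gamma\le Z_v\le y(v)\max\{h_v,n\}.$$
The lower bound is (3). The upper bound holds because a link whose stretch exceeds $\tau_e$ has $\ell_w\le\ell_t$.

Put $K=H^{0.9}$. Let $\chi(h)=\ln(h/K)/\ln(H/K)$ for $h\ge K$, and $\chi(h)=0$ otherwise. Define
$$\Pi=\sum_v\chi(h_v)Z_v.$$
By Lemma 8(1) for the return link, $h_s<K$ until time $2T$. So $\Pi=0$ at the end of the first window. At $\theta^*$ we have $H-\Pi=\sum(1-\chi(h_v))Z_v\lesssim H/\ln H$.

Fix a later window, and let $\hat\sigma$ be the sum of its $\sigma$ and that of the preceding window. We claim that
$$\delta\Pi=\sum_v\delta\chi(h_v)\,Z_v(\theta_1)+\sum_v\chi(h_v(\theta_0))\,\delta Z_v\lesssim\hat\sigma/\ln H+\Gamma.\tag{7}$$
By Lemma 9, summing (7) gives $H\lesssim H/\ln H+H^{0.9}$, which is false for large $C$.

*The first sum.* A term with $\delta\chi\le0$ is at most $\Gamma$. Otherwise put $m=\max\{h_v(\theta_0),K\}$. Then
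$$Z_v(\theta_1)\le y(v)(m+\delta h_v),\qquad\delta\chi\lesssim\min\{1,\ \delta h_v/(m\ln H)\}.$$
By (5), $y(v)\,\delta h_v\lesssim\sigma\sqrt{y(v)}+\Gamma$. So $y(v)\,m\,\delta\chi$ is within the bound in (7). So is $y(v)\,\delta h_v\,\delta\chi$: this is immediate if $y(v)\le H^{-1/2}$, and otherwise (5) gives $\delta h_v\lesssim H^{0.8}$, whence $\delta\chi\lesssim1/\ln H$.

*The second sum.* Let $U_\kappa=\{v:h_v(\theta_0)>\kappa\}$. The sum is the average, with respect to $d\kappa/\kappa$ on $[K,H]$, of
$$\sum_{v\in U_\kappa}\delta Z_v=\sum_{vw\text{ leaving }U_\kappa}y_{vw}\,\delta\lambda_w-\sum_{vw\text{ entering }U_\kappa}y_{vw}\,\delta\lambda_w.\tag{8}$$
By (5), this is always $\lesssim\sigma+\Gamma$. The levels $\kappa$ within distance $K$ of some $h_v(\theta_0)$ have relative measure $O(n/\ln H)$, so their contribution is within the bound.

Fix any other level with $U_\kappa\ne\emptyset$. Then $s\in U_\kappa$ and $t\notin U_\kappa$. By (3), the arcs entering $U_\kappa$ have $y$-flow at most $\Gamma/K$. By (5), they contribute $\lesssim\sigma/\sqrt K+\Gamma$.

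Put $\nu_0=\hat\sigma/(T\ln H)$, and call an arc leaving $U_\kappa$ *wide* if its $y$-flow is at least $\nu_0$. The other leaving arcs contribute $\lesssim\nu_0H\le\hat\sigma/\ln H$. The wide arcs have total $y$-flow at least $1-n^2\nu_0$.

A wide arc has stretch at least $2K$ at time $\theta_0$. While its stretch exceeds $n$, all links of the arc used by $y$ are resetting. Since $\hat\sigma/\sqrt{\nu_0}\lesssim H^{0.83}$, Lemma 8(1) shows that they stay resetting throughout both windows.

Hence the arc carries flow at least $\nu_0T/2=\hat\sigma/(2\ln H)$ during the preceding window. Fast paths carry only $\lesssim\hat\sigma/\sqrt T$ in that time. So at some moment of the preceding window, a slow path with flow at least $\nu_0/(4n^2)$ uses the arc. By Lemma 8(2), the heights of its ends change by $\lesssim H^{0.83}$ from then until $\theta_1$.

Consequently $h_v>\kappa>h_w$ for every wide arc $vw$ throughout the current window. Heights do not increase along active paths, so no particle uses two wide arcs. Counting the flow on them gives
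$$\sum_{vw\text{ wide}}y_{vw}(T+\delta\lambda_w)\le T.$$
The wide arcs therefore contribute at most $n^2\nu_0T=n^2\hat\sigma/\ln H$ to (8). This proves (7). ∎

Theorems 7 and 10 together give the following.

**Corollary 11 (Growth of Braess's ratio).** *We have $\log\log BR(\mathcal I_n)=\Theta(\log n)$. The same holds for simple networks with $O(n)$ links.*

## 6 Conclusion

We have shown that the worst Braess's ratio for flows over time with one source and a constant supply is $\exp(n^{\Theta(1)})$. Our exponents $c$ and $C$ are far apart, and the lower bound exceeds $n-1$ only for very large $n$. Does $\log\log BR(\mathcal I_n)/\log n$ converge, and to what?

The networks of Theorem 7 contain directed cycles. Their capacities come from limit arguments, which give no bound on their encoding length. Is the ratio also superpolynomial on acyclic networks, or when the capacities have polynomially many bits?
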